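\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\epsilon}

\title{Private Approximations of the 2nd-Moment Matrix of Any Dataset,\\ Deleting a Nearly Optimal Number of Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a polynomial-time $(\eps,\delta)$-differentially private algorithm that, for every integer matrix $A$ with $d$ columns, outputs with high probability a matrix $M$ such that
\[ A_S\T A_S\preceq M\preceq A\T A, \]
where $S$ contains all but $\tilde O(d^{3/2}/\eps)$ of the rows. There is no other error, and no assumption on the rank, conditioning, leverage scores or distribution of the data. The number of deleted rows is optimal up to logarithmic factors, and it depends on the size of the entries only through a double logarithm. Every least-squares regression solved from $M$ fits the rows of $S$ at least as well as the non-private optimum fits the whole dataset. Real data admits the same guarantee with an added term $\lambda I$, at a cost polynomial in $\log\log(1/\lambda)$. The main tool is a jointly private reweighting of the rows that makes all leverage scores small.
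\end{abstract}

\section{Introduction}

The 2nd-moment matrix $A\T A$ of a dataset $A\in\R^{n\times d}$ determines every least-squares problem whose label and features are columns of $A$. Sheffet~\cite{She15} therefore proposed to spend the budget of differential privacy~\cite{DMNS06} once, on a positive definite approximation of $A\T A$, and to read all $\exp(d)$ regressions off that one matrix. In the worst case his algorithms, like Analyze Gauss~\cite{DTTZ14}, perturb $A\T A$ in proportion to $B^2$, where $B$ bounds the length of a row. This hides the directions of small variance, and a regression that fits well is exactly such a direction. His paper closes by asking how to handle data whose columns are highly correlated.

Such data calls for an approximation that is accurate in each direction relative to the variance in that direction. This is known to be possible when the data is well behaved. Kamath et al.~\cite{KLSU19} precondition Gaussian data recursively, at a cost polylogarithmic in the condition number $\kappa$, and later work removes $\kappa$ for Gaussians~\cite{KMSSU22,AL22}. Brown, Hopkins and Smith~\cite{BHS23} show that about $d^{3/2}$ subgaussian rows suffice. Their algorithm aborts unless the input is close to one with uniformly small leverage scores; see also~\cite{DHK23,ISSP24}. The work closest to ours is by Mahpud and Sheffet~\cite{MS25}. They sandwich the output, up to factors $1\pm\eta$, between the 2nd-moment matrices of a large subset and of the whole data. They assume that random subsamples already approximate $A\T A$, and their cost grows with $\sqrt{\log\kappa}$. For arbitrary data one can privately approximate the row \emph{span}~\cite{KMMST25,MY26}, but the span says nothing about variances.

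In an arbitrary dataset a single row may account for all the variance in some direction, so a private algorithm must be allowed to give up some rows (compare the subset-based benchmarks of~\cite{DKSS23}). We ask whether this can be the only loss. That is, we look for a private $M$ with
\begin{equation}\label{eq:sandwich}
A_S\T A_S\ \preceq\ M\ \preceq\ A\T A\qquad\text{for some set $S$ of at least $n-k$ rows,}
\end{equation}
and for the least possible $k$. The set $S$ is not released.

\paragraph{Our Contribution.} We show that the answer is $k=\tilde\Theta(d^{3/2}/\eps)$, and that it is attained in polynomial time. Thus arbitrary data has the same dependence on the dimension as Gaussian data. The hidden factors are polylogarithmic in $n$, in $1/\delta$ and in the \emph{bit length} of the entries. A factor of $\sqrt{\log\kappa}$ would be too costly here: for an integer matrix $\log\kappa$ can be of order $d\log B$, which would turn $d^{3/2}$ into $d^2$. We reach~\eqref{eq:sandwich} in three steps.

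\emph{1. Reweighted Ridge regression.} For any real matrix and any $\lambda>0$ we release a $(1\pm\eta)$-approximation of $A\T WA+\lambda I$. Here $W$ is diagonal with entries in $[0,1]$, and all but $\tilde O(d^{3/2}/(\eta\eps)+d/\eps^2)$ of them equal $1$. In~\cite{She15} privacy comes from a large Ridge coefficient. Here it comes from the weights, and $\lambda$ may be exponentially small. See Section~\ref{sec:weights}.

\emph{2. Letting deleted rows pay for the noise.} We find a small set of rows whose 2nd-moment matrix dominates the noise needed to protect all the other rows. This removes both $\eta$ and the term $d/\eps^2$. See Section~\ref{sec:sandwich}.

\emph{3. Removing the Ridge term.} For integer data, a post-processing step based on lattice reduction removes $\lambda I$ and gives~\eqref{eq:sandwich} exactly. See Section~\ref{sec:integer}.

Section~\ref{sec:lower} gives the lower bound $k=\Omega(d^{3/2}\sqrt{\log(1/\delta)}/\eps)$, which holds already for entries in $\{-1,0,1\}$.

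\paragraph{Our proof technique.} The Johnson-Lindenstrauss (JL) transform is private when the differing row has small leverage~\cite{BBDS12,She15}. Cohen et al.~\cite{CLMMPS15} showed that every matrix can be given leverage at most $L$ by shrinking at most $d/L$ rows. The resulting matrix is a Huber-type estimator of scatter~\cite{Mar76}, and the logarithms of the weights minimize a convex log-determinant potential of the kind used for radial isotropic position~\cite{HM13}. These weights are not stable, however. If $d=1$ and the rows grow geometrically, one new row can change the reweighted matrix by an arbitrarily large factor.

We stabilize the log-weights, rather than the $d\times d$ matrix. We add a quadratic penalty of strength $L/\Delta$ around a current guess, minimize, add Gaussian noise, and halve $\Delta$. The schedule is the iterative localization of Feldman, Koren and Talwar~\cite{FKT20}. Two properties of leverage scores make it work here. First, a maximum principle shows that $\ell_\infty$-noise much smaller than $\Delta$ hardly affects the leverage bounds at the next minimizer, although such noise changes the weights by exponentially large factors (Lemma~\ref{lem:step}). Second, deleting a row moves the log-weights of the \emph{other} rows by only $2\Delta\sqrt L$ in $\ell_2$ (Lemma~\ref{lem:sens}), so noise much smaller than $\Delta$ hides the deletion. Each phase halves the \emph{logarithm} of our uncertainty, which gives the double logarithm. A row's own weight is not private, but it is never published. All we need is joint differential privacy in the sense of Kearns et al.~\cite{KPRU14}.

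The second step samples and re-samples uncovered rows, in the spirit of~\cite{Cla95,CLMMPS15}. The lower bound applies the fingerprinting method~\cite{BUV14,DSSUV15} with the group-privacy argument of~\cite{SU16}. The exponent $3/2$ was already known to be necessary for estimating a Gaussian covariance~\cite{Nar23}, so the main news is the upper bound. Proofs are in the appendices.

\section{Preliminaries and Notation}

\paragraph{Notation.} The rows of $A$ are $a_1,\dots,a_n$, each of length at most a public bound $B$. We assume $n\ge\max\{d,2\}$, $\eps\in(0,1)$ and $\delta\in(0,1/e)$. For $S\subseteq[n]$, the matrix $A_S$ is $A$ with the rows outside $S$ set to zero. Given a Ridge coefficient $\lambda>0$, we write
\[ b=\ln\big(16n(1+B^2/\lambda)\big),\qquad \Gamma=\ln b,\qquad \Lambda=\ln(n\Gamma/\delta). \]
So $\Gamma$ is the double logarithm of the range. The letters $C,C'$ denote large absolute constants. As in~\cite{She15}, we assume exact real arithmetic and exact sampling. Polynomial time means polynomial in $n$, $b$ and $\log(1/\delta)$.

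\paragraph{Leverage scores.} For nonnegative weights $w\in\R^n$ let
\[ \Sigma(w)=\lambda I+\sum_i w_ia_ia_i\T,\qquad \ell_i(w)=w_i\,a_i\T\Sigma(w)^{-1}a_i. \]
For $u\in\R^n$ we write $e^u$ for the coordinatewise exponential, and $f(u)=\ln\det\Sigma(e^u)$.

\begin{definition}
A vector $w\in[0,1]^n$ is \emph{$L$-flat} for $(A,\lambda)$ if $\ell_i(w)\le L$ for all $i$. It is \emph{$L$-tight} if $\ell_i(w)\ge L$ for every $i$ with $w_i<1$.
\end{definition}

Since $\sum_i\ell_i(w)\le d$, an $L$-tight vector has at most $d/L$ entries below $1$. All its entries are positive.

\paragraph{Differential Privacy.} Distributions $P,Q$ are \emph{$(\eps,\delta)$-close} if $P(E)\le e^\eps Q(E)+\delta$ and $Q(E)\le e^\eps P(E)+\delta$ for all events $E$. Two matrices are \emph{neighbors} if one is obtained from the other by setting a row to zero. An algorithm is \emph{$(\eps,\delta)$-differentially private} if its outputs on neighbors are $(\eps,\delta)$-close. Running it with $(\eps/2,\delta/3)$ protects against replacing a row by any other, so our bounds also hold for that definition. Besides basic adaptive composition, we use three standard facts.
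\begin{enumerate}
\item[(P1)] Adding noise $\N(0,2\Delta^2\ln(2/\delta)/\eps^2)$ to each coordinate of a function of $\ell_2$-sensitivity $\Delta$ is $(\eps,\delta)$-differentially private~\cite{DR14}.
\item[(P2)] Suppose two $T$-step processes draw their $t$-th outputs from $\N(\mu_t,\sigma_t^2I)$ and $\N(\mu_t',\sigma_t^2I)$, where for every history $\|\mu_t-\mu_t'\|^2/(2\sigma_t^2)\le\rho/T$. Then they are $(\rho+2\sqrt{\rho\ln(1/\delta)},\delta)$-close~\cite{BS16}.
\item[(P3)] Keeping each row independently with probability $\eps$, zeroing the rest, and running a $(\frac12,\delta)$-differentially private algorithm is $(\eps,\delta)$-differentially private~\cite{BBG18}.
\end{enumerate}

\section{Reweighted Ridge Regression --- Privacy from the Row Weights}\label{sec:weights}

Fix a target leverage $L$. For a center $c\in\R^n$ and a scale $\Delta>0$, define
\begin{equation}\label{eq:prox}
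\mathrm{Prox}_\Delta(c)=\arg\min_{u\le0}\Big\{f(u)-L\sum_iu_i+\frac{L}{2\Delta}\|u-c\|_2^2\Big\}.
\end{equation}
The objective is smooth and strongly convex (Lemma~\ref{lem:basic}). Without its last term, its minimizer would give weights that are both $L$-flat and $L$-tight.

\begin{algorithm}[Reweight, then project]\label{alg:weights}
Input: $A$, $B$, $\lambda$, $\delta$, an accuracy $\eta$ and a level $L\in[1/n,1/4]$.
\begin{enumerate}
\item Let $T$ be the least positive integer with $2^T\ge16Tb$. Set $s=1/(8T)$ and $c^{(0)}=0$.
\item For $t=1,\dots,T$, with $\Delta_t=2^{T-t}$ and $\sigma_t=s\Delta_t/\sqrt{32\ln(10nT/\delta)}$:
\begin{enumerate}
\item Deterministically compute $\tilde u^{(t)}$ within $\ell_2$-distance $\Delta_t\min\{s/4,\sqrt L\}$ of $u^{(t)}=\mathrm{Prox}_{\Delta_t}(c^{(t-1)})$.
\item Set $c^{(t)}=\tilde u^{(t)}+\xi^{(t)}$, where $\xi^{(t)}\sim\N(0,\sigma_t^2I_n)$.
\end{enumerate}
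\item Set $w_i=1$ if $c^{(T)}_i\ge-1/16$, and $w_i=\exp(c^{(T)}_i)$ otherwise.
\item Let $r=\lceil9(\sqrt d+\sqrt{2\ln(4/\delta)})^2/\eta^2\rceil$. Draw $g_1,\dots,g_r$ independently from $\N(0,\Sigma(w))$ and return $M=\frac1r\sum_ig_ig_i\T$.
\end{enumerate}
\end{algorithm}

The last step is the JL algorithm of~\cite{She15}, applied to the rows $\sqrt{w_i}\,a_i$ with $\sqrt\lambda\,I$ appended. Note that $T=O(\Gamma)$.

\begin{theorem}\label{thm:weights}
Fix $B,\lambda>0$ and $\eta\in(0,\frac12]$, and let $L\ge1/n$ satisfy
\begin{equation}\label{eq:L}
\frac1L\ \ge\ C\left(\frac{\sqrt{(d+\ln(1/\delta))\ln(1/\delta)}}{\eta\eps}+\frac{\Gamma^3\Lambda^2}{\eps^2}\right).
\end{equation}
Algorithm~\ref{alg:weights} is $(\eps,\delta)$-differentially private and runs in polynomial time. For every $A$, with probability at least $1-\delta$, the vector $w$ is $2L$-flat and $\frac L2$-tight, and
\[ (1-\eta)\Sigma(w)\preceq M\preceq(1+\eta)\Sigma(w). \]
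In particular, at most $2d/L$ rows are reweighted.
\end{theorem}

The algorithm does not shrink rows needlessly. By Lemma~\ref{lem:compare}, $w$ dominates every $\frac L2$-flat vector. So if the rows of some subset have leverage at most $L/2$ within that subset, they all keep weight $1$, whatever the other rows are. Such a subset need not exist, which is why we shrink rows rather than search for one. For $d=1$, $a_i=2^i$ and $\lambda\le1$, every nonempty subset has a row of leverage at least $1/2$.

\section{Removing the Multiplicative Error --- Deleted Rows Pay for the Noise}\label{sec:sandwich}

Suppose we have a public matrix $P$ and a small set $D$ of rows, such that $A_D\T A_D$ dominates a constant multiple of $P$, while every other row is very short in the norm given by $P^{-1}$. We can then run Analyze Gauss on the other rows in that norm, and shift the noise to make it positive semidefinite. The shifted noise is still smaller than what we removed by deleting $D$. The next algorithm finds $P$ and $D$.

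\begin{algorithm}[Cover, then perturb]\label{alg:sandwich}
Input: $A$, $B$, $\lambda$, $\eps$, $\delta$.
\begin{enumerate}
\item Set $1/L=C'(\sqrt{d\Lambda}+\Gamma^3\Lambda^2)$. If $n\le d/(\eps L)$, return $0$. Otherwise set $m=\lceil\log_2n\rceil$, $\lambda'=\frac{\lambda}{m+1}$, $\delta'=\frac{\delta}{5(m+1)}$ and $U_0=[n]$.
\item For $t=0,\dots,m$:
\begin{enumerate}
\item Put each index of $U_t$ into $Y_t$ independently with probability $q_t=2^{t-m}$. Put each index of $Y_t$ into $J_t$ independently with probability $\eps$.
\item Run Algorithm~\ref{alg:weights} on $A_{J_t}$ with Ridge coefficient $\eps\lambda'$, parameter $\delta'$, accuracy $\frac12$ and level $L$. Let $P_t$ be its output divided by $\eps$.
\item Set $U_{t+1}=\{i\in U_t\setminus Y_t:\ a_i\T P_t^{-1}a_i>\eps L\}$.
\end{enumerate}
\item Let $P=\sum_tP_t$, $D=\bigcup_tY_t$ and $S=[n]\setminus D$. Draw a symmetric matrix $N$ whose entries on and above the diagonal are independent $\N(0,2L^2\ln(2/\delta))$. Return
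\[ M=A_S\T A_S+P^{1/2}\big(N+\tfrac29I\big)P^{1/2}. \]
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:sandwich}
Fix $B,\lambda>0$. Algorithm~\ref{alg:sandwich} is $(\eps,\delta)$-differentially private and runs in polynomial time. For every $A$, with probability at least $1-\delta$,
\[ A_S\T A_S\preceq M\preceq A\T A+\lambda I \]
for a set $S$ that omits at most
\begin{equation}\label{eq:k}
k=O\left(\frac{\log n}{\eps}\Big(d^{3/2}\sqrt\Lambda+d\,\Gamma^3\Lambda^2\Big)\right)
\end{equation}
rows.
\end{theorem}

\section{Integer Data --- Removing the Ridge Term}\label{sec:integer}

The upper bound in~\eqref{eq:sandwich} forces $M$ to vanish on the kernel of $A$, so a small $\lambda$ is not enough by itself. For integer data we can round the large directions of $M$ to an exact subspace of the row space of $A$. Fixed-point and floating-point data are integer data after a public rescaling.

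\begin{theorem}[Main theorem]\label{thm:main}
Fix $B\ge1$. There is an $(\eps,\delta)$-differentially private algorithm, running in time polynomial in $n$, $\log B$ and $\log(1/\delta)$, with the following guarantee. For every $A\in\mathbb Z^{n\times d}$ with rows of length at most $B$, with probability at least $1-\delta$ its output satisfies
\[ A_S\T A_S\preceq M\preceq A\T A \]
for a set $S$ of at least $n-k$ rows. Here $k$ is as in~\eqref{eq:k}, with $\Gamma=O(\log d+\log\log(16nB))$.
\end{theorem}

This answers the question of~\cite{She15} about correlated columns, for all regressions at once.

\begin{corollary}\label{cor:regression}
Let $M$ and $S$ satisfy~\eqref{eq:sandwich}. For every set $\mathcal C\subseteq\R^d$ and penalty $h:\mathcal C\to\R$, any minimizer $\hat v$ of $v\T Mv+h(v)$ over $\mathcal C$ satisfies
\[ \|A_S\hat v\|^2+h(\hat v)\ \le\ \inf_{v\in\mathcal C}\big\{\|Av\|^2+h(v)\big\}. \]
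\end{corollary}
\begin{proof}
For any $v\in\mathcal C$, we have $\|A_S\hat v\|^2+h(\hat v)\le\hat v\T M\hat v+h(\hat v)\le v\T Mv+h(v)\le\|Av\|^2+h(v)$.
\end{proof}

To regress one column on a set of others, let $\mathcal C$ consist of the vectors that equal $-1$ on the label and $0$ on the unused columns. Ridge, Lasso and best-subset regression are also special cases. The same $S$ serves all of them.

\section{A Lower Bound, and Comparison to the Baselines}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\eta=10^{-3}$, let $e^{-d/100}\le\delta\le(\eps/d)^4$, and let $n\ge d^{3/2}\sqrt{\ln(1/\delta)}/\eps$. Suppose that for every $A\in\{-1,0,1\}^{n\times d}$, an $(\eps,\delta)$-differentially private algorithm outputs with probability at least $19/20$ a symmetric $M$ with
\[ (1-\eta)A_S\T A_S\preceq M\preceq(1+\eta)A\T A+\eta I \]
for some set $S$ of at least $n-k$ rows. Then $k=\Omega\big(d^{3/2}\sqrt{\ln(1/\delta)}/\eps\big)$.
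\end{theorem}

In this range of parameters, Theorems~\ref{thm:sandwich} and~\ref{thm:main} are therefore optimal up to logarithmic factors. If moreover $\sqrt d\ge\Gamma^3\Lambda^2/\eps$, then Theorem~\ref{thm:weights} with $\eta=10^{-3}$ and $\lambda\le\eta/2$ is optimal up to a constant factor.

\paragraph{Correlated columns.} The multiple-regressions experiment of~\cite{She15} uses Gaussian features together with linear combinations of them, perturbed by noise of variance $\sigma^2$. Analyze Gauss adds noise of spectral norm about $B^2\sqrt d/\eps$. It resolves the residual directions only once $n\sigma^2$ exceeds this quantity, so it needs more data as the fit improves. Leverage scores do not depend on the covariance: for Gaussian rows they are all $O((d+\log(n/\delta))/n)$ with probability $1-\delta$. Hence once $n\ge\tilde O(d^{3/2}/(\eta\eps)+d/\eps^2)$, Algorithm~\ref{alg:weights} reweights no row and approximates $A\T A+\lambda I$ itself. Taking $\lambda$ negligible makes $B$ and $\sigma$ enter only through $\Gamma$.

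\paragraph{Discussion.} Some dependence on the range cannot be avoided. Take $d=1$, $n=k+1$ and $a_i=(2n)^{z_i}$ with $z_i\in[Z]$. If $M$ satisfies~\eqref{eq:sandwich}, then $\lfloor\frac12\log_{2n}M\rfloor$ lies between the least and the largest $z_i$. Finding such a point privately requires $n=\Omega(\log^*Z)$ when $\eps$ is a small constant and $\delta$ is a small multiple of $1/n^2$~\cite{BNSV15}. We do not know whether $\Gamma^3$ can be replaced by a power of $\log^*B$ while keeping the exponent $3/2$, or whether the factor $\log n$ in~\eqref{eq:k} is needed. We have not optimized the constants or evaluated the algorithms experimentally.

\appendix

\section{Useful Lemmas}

For fixed weights $w$, write $\ell_{ij}=\sqrt{w_iw_j}\,a_i\T\Sigma(w)^{-1}a_j$, so that $\ell_{ii}=\ell_i$. Lemma~\ref{lem:basic} is standard, and Lemma~\ref{lem:compare}(iii) is a Ridge version of the reweighting theorem of~\cite{CLMMPS15}.

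\begin{lemma}\label{lem:basic}
We have $\ell_{ij}^2\le\ell_i\ell_j$ and $\sum_j\ell_{ij}^2\le\ell_i$. Moreover $\partial_if(u)=\ell_i(e^u)$ and $0\preceq\nabla^2f\preceq I$.
\end{lemma}
\begin{proof}
The matrix $H=(\ell_{ij})$ equals $X(X\T X+\lambda I)^{-1}X\T$ for $X=\mathrm{diag}(w)^{1/2}A$. So $0\preceq H\preceq I$ and $H^2\preceq H$, which gives the two inequalities. Differentiation gives the gradient and $\nabla^2f=\mathrm{diag}(\ell_i)-(\ell_{ij}^2)_{ij}$. This matrix is diagonally dominant with nonnegative diagonal, hence positive semidefinite. It is at most $I$ because the entrywise square of $H$ is positive semidefinite.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $L\in(0,1)$.
\begin{enumerate}
\item[(i)] \emph{(Maximum principle.)} Let $v\ge0$ and $w>0$. If $i$ maximizes $v_i/w_i$ and this ratio exceeds $1$, then $\ell_i(v)\ge\ell_i(w)$. The inequality is strict if $a_i\ne0$.
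\item[(ii)] If $v$ is $L$-flat and $w$ is $L$-tight, then $v\le w$ coordinatewise.
\item[(iii)] Some $w^*$ is both $L$-flat and $L$-tight, and its entries are at least $\min\{1,L\lambda/B^2\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\rho=v_i/w_i>1$. Since $\lambda>0$, we have $\Sigma(v)\prec\rho\Sigma(w)$. Hence $v_i\Sigma(v)^{-1}\succ w_i\Sigma(w)^{-1}$.

(ii) Otherwise take $i$ as in (i). Then $w_i<v_i\le1$, so $\ell_i(w)\ge L$ and $a_i\ne0$. By (i), $\ell_i(v)>L$, a contradiction.

(iii) Since $f\ge d\ln\lambda$, the function $f(u)-L\sum_iu_i$ attains its minimum over $u\le0$. At a minimizer $u$, each partial derivative $\ell_i(e^u)-L$ is at most $0$, and it equals $0$ if $u_i<0$. Take $w^*=e^u$. If $w_i^*<1$, then $L=\ell_i(w^*)\le w_i^*B^2/\lambda$.
\end{proof}

For $\gamma\in[0,1)$, call $u\le0$ \emph{$\gamma$-balanced} if $e^u$ is $(1+\gamma)L$-flat and $(1-\gamma)L$-tight.

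\begin{lemma}\label{lem:step}
Let $v$ be $\gamma$-balanced and $\|c-v\|_\infty\le s\Delta$, where $\gamma+2s<1$. Then $u=\mathrm{Prox}_\Delta(c)$ is $(\gamma+2s)$-balanced.
\end{lemma}
\begin{proof}
The optimality conditions for~\eqref{eq:prox} are
\begin{equation}\label{eq:kkt}
\frac{\ell_i(e^u)}{L}\le1+\frac{c_i-u_i}{\Delta}\quad\text{for all $i$, with equality if }u_i<0.
\end{equation}
We first show that $\|u-v\|_\infty\le(\gamma+s)\Delta$.

Suppose $\max_i(u_i-v_i)$ is positive and is attained at $i$. Then $v_i<0$, so the maximum principle gives $\ell_i(e^u)\ge\ell_i(e^v)\ge(1-\gamma)L$. By~\eqref{eq:kkt}, $u_i\le c_i+\gamma\Delta\le v_i+(\gamma+s)\Delta$.

Suppose $\max_i(v_i-u_i)$ is positive and is attained at $i$. Then $u_i<0$, and the maximum principle gives $\ell_i(e^u)\le\ell_i(e^v)\le(1+\gamma)L$. By the equality case of~\eqref{eq:kkt}, $u_i\ge c_i-\gamma\Delta\ge v_i-(\gamma+s)\Delta$.

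It follows that $\|u-c\|_\infty\le(\gamma+2s)\Delta$. Substituting this into~\eqref{eq:kkt} proves the lemma.
\end{proof}

Call phase $t$ of Algorithm~\ref{alg:weights} \emph{quiet} if $\|\xi^{(t)}\|_\infty\le s\Delta_t/4$. By the Gaussian tail bound, all phases are quiet except with probability at most $2nT\cdot\delta/(10nT)=\delta/5$.

\begin{lemma}\label{lem:invariant}
If phases $1,\dots,t-1$ are quiet, then $u^{(t)}$ is $2st$-balanced, and in particular $\frac14$-balanced. If all phases are quiet, then $w$ is $2L$-flat and $\frac L2$-tight.
\end{lemma}
\begin{proof}
The vector $\ln w^*$ from Lemma~\ref{lem:compare}(iii) is $0$-balanced. Since $L\ge1/n$, its $\ell_\infty$-distance from $c^{(0)}=0$ is at most $b\le s\Delta_1$. If phase $t$ is quiet, then $\|c^{(t)}-u^{(t)}\|_\infty\le s\Delta_t/2$, which equals $s\Delta_{t+1}$ for $t<T$. The first claim now follows from Lemma~\ref{lem:step} by induction.

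If all phases are quiet, then $\|c^{(T)}-u^{(T)}\|_\infty\le s/2\le1/16$. So $|\ln w_i-u_i^{(T)}|\le1/8$ for all $i$, and $w_i<1$ implies $u_i^{(T)}<0$. Changing all weights by factors in $[e^{-1/8},e^{1/8}]$ changes each leverage score by a factor in $[e^{-1/4},e^{1/4}]$. Finally, $\frac54e^{1/4}<2$ and $\frac34e^{-1/4}>\frac12$.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $v$ be $L$-flat for $(A,\lambda)$, and let $J$ contain each index independently with probability $q$. Except with probability $2de^{-q/(10L)}$,
\[ \tfrac q2\,\Sigma(v)\ \preceq\ q\lambda I+\sum_{i\in J}v_ia_ia_i\T\ \preceq\ \tfrac{3q}2\,\Sigma(v). \]
\end{lemma}
\begin{proof}
Put $x_i=\sqrt{v_i}\,\Sigma(v)^{-1/2}a_i$ and $X_i=(1_{i\in J}-q)x_ix_i\T$. The claim is that $\|\sum_iX_i\|\le q/2$. The $X_i$ are independent and centered, with $\|X_i\|\le L$ and $\sum_i\E X_i^2\preceq qL\,I$. The matrix Bernstein inequality~\cite{Tro12} bounds the failure probability by
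\[ 2d\exp\Big(-\frac{(q/2)^2/2}{qL+L(q/2)/3}\Big)\le2de^{-q/(10L)}.\qedhere \]
\end{proof}

\section{Privacy Theorems}

Throughout this appendix, $A'$ is $A$ with row $j$ set to zero. The subscript $-j$ removes coordinate $j$ from a vector.

\subsection{Privacy Proof for Algorithm~\ref{alg:weights}}

\begin{lemma}\label{lem:sens}
Let $L\le1/4$. Let $u=\mathrm{Prox}_\Delta(c)$ on input $A$ and $u'=\mathrm{Prox}_\Delta(c')$ on input $A'$, where $c_{-j}=c'_{-j}$. If $e^u$ is $\frac54L$-flat for $A$, then $\|u_{-j}-u'_{-j}\|_2\le2\Delta\sqrt L$.
\end{lemma}
\begin{proof}
Let $F$ and $F'$ be the two objectives, as functions of the coordinates other than $j$, with coordinate $j$ fixed at $u_j$ and at $u_j'$ respectively. Their minimizers over the nonpositive orthant are $x=u_{-j}$ and $x'=u'_{-j}$. Thus $\langle\nabla F(x),x-x'\rangle\le0$ and $\langle\nabla F'(x'),x-x'\rangle\ge0$. By strong convexity of $F'$,
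\[ \frac L\Delta\|x-x'\|^2\le\langle\nabla F'(x)-\nabla F'(x'),x-x'\rangle\le\langle\nabla F'(x)-\nabla F(x),x-x'\rangle. \]
So $\|x-x'\|\le\frac\Delta L\|g\|_2$, where $g=\nabla F'(x)-\nabla F(x)$.

The entry $g_i$ is the increase in the leverage of row $i$ when row $j$ is deleted and the weights $e^u$ are kept. By the Sherman-Morrison formula, $g_i=\ell_{ij}^2/(1-\ell_j)$, with all scores computed for $A$ at $e^u$. Lemma~\ref{lem:basic} gives
\[ \|g\|_1\le\frac{\ell_j-\ell_j^2}{1-\ell_j}=\ell_j,\qquad\|g\|_\infty\le\frac{\ell_j\max_i\ell_i}{1-\ell_j}. \]
Hence $\|g\|_2^2\le(\frac54L)^3/(1-\frac5{16})\le4L^3$.
\end{proof}

The next lemma is the rank-one computation behind the JL theorem of~\cite{She15}, stated in terms of leverage.

\begin{lemma}\label{lem:jl}
Let $\Sigma\succ0$, $\tau=y\T\Sigma^{-1}y$ and $x=\ln(2/\delta)$. If $\tau(\sqrt{rx}+x)\le\eps/2$, then $\N(0,\Sigma)^{\otimes r}$ and $\N(0,\Sigma+yy\T)^{\otimes r}$ are $(\eps,\delta)$-close.
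\end{lemma}
\begin{proof}
After a linear change of variables the covariances are $I$ and $I+\tau e_1e_1\T$. The log-likelihood ratio is then distributed as $\frac12(\tau'\chi_r^2-r\ln(1+\tau))$, where $\tau'=\tau/(1+\tau)$ under the first law and $\tau'=\tau$ under the second. In both cases $|\tau'-\ln(1+\tau)|\le\tau^2$. Also $|\chi^2_r-r|\le2\sqrt{rx}+2x$ except with probability $2e^{-x}=\delta$~\cite{LM00}. On this event the log-likelihood ratio has absolute value at most $\tau(\sqrt{rx}+x)+r\tau^2/2\le\eps$.
\end{proof}

\begin{proof}[Proof of privacy in Theorem~\ref{thm:weights}]
We show that even the extended output $(c^{(1)}_{-j},\dots,c^{(T)}_{-j},M)$ has $(\eps,\delta)$-close laws on $A$ and $A'$.

Condition on $\zeta=(\xi_j^{(1)},\dots,\xi_j^{(T)})$, the noise of coordinate $j$, which has the same law in both runs. Given $\zeta$, a history $(c^{(1)}_{-j},\dots,c^{(t-1)}_{-j})$ determines, by induction, the full state of each run up to and including $\tilde u^{(t)}$. In particular it determines the noise vectors that the run on $A$ must have drawn. Call the history \emph{good} if these vectors make phases $1,\dots,t-1$ quiet.

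Define a hybrid process that draws its next output as the run on $A$ would if the history is good, and as the run on $A'$ would otherwise. The same rule applies to the final output $M$, using the history of length $T$. The hybrid can be coupled with the run on $A$ so that they agree whenever all phases are quiet. After averaging over $\zeta$, their total variation distance is at most $\delta/5$.

Now fix $\zeta$ and compare the hybrid with the run on $A'$. After a history that is not good, their next outputs have the same law. After a good history of length $t-1<T$, the vector $u^{(t)}$ of the run on $A$ is $\frac14$-balanced by Lemma~\ref{lem:invariant}, so Lemma~\ref{lem:sens} applies. Adding the two solver errors, the means of the next output differ by at most $4\Delta_t\sqrt L$. Thus (P2) applies with
\[ \rho=T\cdot\frac{16\Delta_t^2L}{2\sigma_t^2}=2^{14}\,T^3L\ln(10nT/\delta)=O(\Gamma^3\Lambda L). \]
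By the second term of~\eqref{eq:L}, the first $T$ outputs are $(\eps/2,\delta/5)$-close.

After a good history of length $T$, the two runs have the same weights $w_{-j}$. So their covariances in step 4 are $\Sigma'+w_ja_ja_j\T$ and $\Sigma'$ for a common matrix $\Sigma'$. By Lemma~\ref{lem:invariant} and the Sherman-Morrison formula,
\[ w_ja_j\T(\Sigma')^{-1}a_j=\frac{\ell_j(w)}{1-\ell_j(w)}\le4L. \]
By the first term of~\eqref{eq:L} and Lemma~\ref{lem:jl}, the final outputs are $(\eps/2,\delta/5)$-close.

By composition, the hybrid and the run on $A'$ are $(\eps,2\delta/5)$-close for every $\zeta$, and hence also after averaging over $\zeta$. Replacing the hybrid by the run on $A$ adds at most $e^\eps\delta/5\le3\delta/5$ to the additive term.
\end{proof}

\subsection{Privacy Proof for Algorithm~\ref{alg:sandwich}}\label{app:privsandwich}

We may assume that the algorithm does not stop in step 1, since that decision does not depend on the data. Then $\eps L>1/n$. So the values of $\Gamma$ and $\Lambda$ in the calls to Algorithm~\ref{alg:weights} are at most a constant times the outer ones. For large $C'$, each call therefore satisfies Theorem~\ref{thm:weights} with privacy parameters $(\frac12,\delta')$. By (P3), the map from $A_{Y_t}$ to $P_t$ is $(\eps,\delta)$-differentially private.

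Each $P_t$ is almost surely positive definite. Since $q_m=1$, the set $U_{m+1}$ is empty, so every $i\in S$ left some $U_t$ because $a_i\T P_t^{-1}a_i\le\eps L$. As $P\succeq P_t$, we always have
\begin{equation}\label{eq:covered}
a_i\T P^{-1}a_i\le\eps L\qquad\text{for all }i\in S.
\end{equation}

Toss in advance the coins that define the sets $Y_t$, one for each row and round, and condition on them. We compare the laws of $(P_0,\dots,P_m,M)$ on $A$ and $A'$. Whether an index lies in $Y_t$, or in $S$, is determined by its own row, its own coins and the earlier outputs. So after a common history, the inputs to round $t$ are identical unless $j\in Y_t$ in the run on $A$. In that case they are neighbors, and the outputs of the round are $(\eps,\delta)$-close.

Likewise, the inputs to step 3 are identical unless $j\in S$ in the run on $A$. In that case the two values of $P^{-1/2}A_S\T A_SP^{-1/2}$ differ by at most $\eps L$ in Frobenius norm, by~\eqref{eq:covered}. The outputs are then $(\eps,\delta)$-close by (P1).

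The sets $Y_0,\dots,Y_m,S$ partition $[n]$. So along any sequence of outputs the two processes follow different rules at only one step, and the preceding history tells us when that step has arrived. Before it they have the same law, at that step they are $(\eps,\delta)$-close, and after it they apply the same post-processing. Hence they are $(\eps,\delta)$-close. Averaging over the coins completes the proof. \qed

\section{Utility Theorems}

\subsection{Accuracy and Running Time of Algorithm~\ref{alg:weights}}

By Lemma~\ref{lem:invariant}, $w$ is $2L$-flat and $\frac L2$-tight except with probability $\delta/5$. The singular values of an $r\times d$ standard Gaussian matrix lie in $\sqrt r\pm(\sqrt d+\sqrt{2\ln(4/\delta)})$ except with probability $\delta/2$~\cite{DS01}. By the choice of $r$, the eigenvalues of $\Sigma(w)^{-1/2}M\Sigma(w)^{-1/2}$ then lie in $(1\pm\eta/3)^2\subseteq[1-\eta,1+\eta]$.

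The objective in phase $t$ is $2$-smooth and $(L/\Delta_t)$-strongly convex, and $\Delta_t/L=O(nTb)$. So projected gradient descent reaches the required accuracy in polynomial time. Also $r=O(1/L^2)=O(n^2)$ by~\eqref{eq:L}. This completes the proof of Theorem~\ref{thm:weights}. \qed

\subsection{Accuracy of Algorithm~\ref{alg:sandwich}}

If the algorithm stops in step 1, then $S=\emptyset$ satisfies the theorem. Assume that it does not, and let $K=4d/(\eps L)$.

\begin{lemma}\label{lem:round}
Conditioned on the rounds before $t$, except with probability $3\delta'$ we have
\[ P_t\preceq\tfrac94\big(A_{Y_t}\T A_{Y_t}+\lambda'I\big)\qquad\text{and}\qquad|U_{t+1}|\le K/q_t. \]
\end{lemma}
\begin{proof}
Drop the subscript $t$ from $U,Y,J,q$. Let $\Sigma_U$, $\Sigma_Y$ and $\Sigma_J$ denote the map $\Sigma(\cdot)$ for the pairs $(A_U,\lambda'/q)$, $(A_Y,\lambda')$ and $(A_J,\eps\lambda')$. When we use a weight vector for the last pair, we reset its entries outside $J$ to $1$. Those rows of $A_J$ are zero, so this changes no matrix and no leverage score.

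As noted in Appendix~\ref{app:privsandwich}, Theorem~\ref{thm:weights} applies to the call in this round. So except with probability $\delta'$, its weights $w$ are $2L$-flat and $\frac L2$-tight for $(A_J,\eps\lambda')$, and
\[ \tfrac12\Sigma_J(w)\preceq\eps P_t\preceq\tfrac32\Sigma_J(w). \]
We apply Lemma~\ref{lem:sample} twice. Each application fails with probability at most $2de^{-1/(30L)}\le\delta'$.

For the first claim, condition on $Y$, and let $v$ be both flat and tight at level $3\eps L$ for $(A_Y,\lambda')$. Lemma~\ref{lem:sample} with rate $\eps$ gives $\Sigma_J(v)\preceq\frac{3\eps}2\Sigma_Y(v)$. Hence $v$ is $2L$-tight for $(A_J,\eps\lambda')$, and $w\le v$ by Lemma~\ref{lem:compare}(ii). Therefore
\[ P_t\preceq\tfrac3{2\eps}\Sigma_J(v)\preceq\tfrac94\Sigma_Y(v)\preceq\tfrac94\big(A_Y\T A_Y+\lambda'I\big). \]

For the second claim, let $v'$ be both flat and tight at level $q\eps L/4$ for $(A_U,\lambda'/q)$. The set $J$ is a sample of $U$ at rate $q\eps$, so Lemma~\ref{lem:sample} gives $\Sigma_J(v')\succeq\frac{q\eps}2\Sigma_U(v')$. Hence $v'$ is $\frac L2$-flat for $(A_J,\eps\lambda')$, and $v'_i\le w_i$ for $i\in J$. Therefore
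\[ P_t\succeq\tfrac1{2\eps}\Sigma_J(v')\succeq\tfrac q4\Sigma_U(v'). \]
Every $i\in U$ with $v'_i=1$ thus has $a_i\T P_t^{-1}a_i\le\frac4q\cdot\frac{q\eps L}4=\eps L$, and does not belong to $U_{t+1}$. By tightness, at most $4d/(q\eps L)=K/q$ indices have $v'_i<1$.
\end{proof}

\begin{proof}[Proof of accuracy in Theorem~\ref{thm:sandwich}]
We have $\E|Y_0|\le1$. If the lemma's conclusion holds in round $t$, then the conditional mean of $|Y_{t+1}|$ is at most $2K$. In either case a Chernoff bound shows that the size exceeds $4K$ with probability at most $e^{-2K/3}\le\delta'$. The standard bound on the norm of a symmetric Gaussian matrix~\cite[Section 4.4]{Ver18} gives
\[ \|N\|=O\Big(L\sqrt{\ln(2/\delta)}\,\big(\sqrt d+\sqrt{\ln(1/\delta')}\big)\Big) \]
except with probability $\delta'$, and for large $C'$ this is at most $\frac29$. All the failure probabilities add up to at most $5(m+1)\delta'=\delta$.

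Suppose that nothing fails. Then $|D|\le4K(m+1)$, which is the bound~\eqref{eq:k}. The sets $Y_t$ are disjoint, so $P\preceq\frac94(A_D\T A_D+\lambda I)$. Hence
\[ 0\preceq P^{1/2}\big(N+\tfrac29I\big)P^{1/2}\preceq\tfrac49P\preceq A_D\T A_D+\lambda I. \]
Adding $A_S\T A_S$ proves the claim. The running time is dominated by the $m+1$ calls to Algorithm~\ref{alg:weights}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put $Q=nB^2$ and $\theta=Q^{-d-1}$. We use two facts about a matrix $X$ formed from some of the rows of $A$.
\begin{enumerate}
\item[(I1)] Every nonzero eigenvalue of $X\T X$ lies in $[Q^{-d},Q]$. Indeed, each is at most the trace, and their product is a positive integer, being up to sign a coefficient of the characteristic polynomial.
\item[(I2)] An integer vector $z$ outside the row space of $X$ has squared distance at least $B^{-2d}$ from it. Indeed, take a basis among the rows. The squared distance is the Gram determinant of the basis together with $z$, which is a positive integer, divided by the Gram determinant of the basis, which is at most $B^{2d}$.
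\end{enumerate}

Run Algorithm~\ref{alg:sandwich} with $\lambda=\frac13(2Q)^{-2d-1}$. Then $b=O(d\log(2nB))$, which gives the stated value of $\Gamma$. Everything that follows is post-processing, so privacy is preserved. Add $\frac32\lambda I$ to the output and round its entries symmetrically to rationals, with error at most $\lambda/(2d)$ each. Call the result $M_1$. With probability at least $1-\delta$,
\[ A_S\T A_S+\lambda I\preceq M_1\preceq A\T A+3\lambda I. \]
We assume this from now on. (If $\lambda I\preceq M_1\preceq(Q+1)I$ fails, the algorithm returns $0$.)

\emph{Finding a subspace.} Equip $\mathbb Z^d$ with the norm $|z|^2=z\T M_1^{-1}z$. The LLL algorithm~\cite{LLL82} finds in polynomial time a basis $z_1,\dots,z_d$ of $\mathbb Z^d$ whose Gram-Schmidt vectors in this norm satisfy $|z_i|^2\le2^{j-1}|z_j^*|^2$ for all $i\le j$. Let $p$ be the largest index with $|z_p^*|\le1$, or $0$ if there is none. Let $V=\mathrm{span}(z_1,\dots,z_p)$.

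An integer vector whose last nonzero coefficient in this basis has index $j$ has norm at least $|z_j^*|$. For $i\in S$ we have $a_ia_i\T\preceq M_1$, that is, $|a_i|\le1$. So $V$ contains all the rows in $S$.

For $i\le p$ we have $|z_i|^2\le2^d$, that is, $z_iz_i\T\preceq2^dM_1$. So every unit vector $y\in\ker A$ satisfies $\langle y,z_i\rangle^2\le3\lambda2^d<B^{-2d}$. By (I2), $V$ is contained in the row space of $A$.

\emph{Restricting to it.} Let $G$ be the matrix with columns $z_1,\dots,z_p$, and put
\[ M_2=G\,(G\T M_1^{-1}G)^{-1}G\T, \]
with $M_2=0$ if $p=0$. The algorithm returns $M_2/(1+\theta)$.

The matrix $M_1^{-1/2}M_2M_1^{-1/2}$ is the orthogonal projection onto $M_1^{-1/2}V$. The positive semidefinite matrix $M_1^{-1/2}A_S\T A_SM_1^{-1/2}$ is at most $I$ and has its range in that subspace, so it is at most this projection. Hence $A_S\T A_S\preceq M_2\preceq M_1$.

Let $\Pi$ be the orthogonal projection onto the row space of $A$. By (I1),
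\[ M_2=\Pi M_2\Pi\preceq A\T A+3\lambda\Pi\preceq(1+3\lambda Q^d)A\T A\preceq(1+\theta)A\T A. \]
Finally, let $S_0\subseteq S$ index a basis of the row space of $A_S$. By (I1), $A_{S_0}\T A_{S_0}\succeq\theta A_S\T A_S$. So $S'=S\setminus S_0$ satisfies
\[ A_{S'}\T A_{S'}\preceq(1-\theta)A_S\T A_S\preceq\frac{M_2}{1+\theta}\preceq A\T A. \]
The set $S'$ omits at most $d$ more rows than $S$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Let $x=\ln(1/\delta)$ and $h=\lfloor d/2\rfloor$. The assumptions give $x\ge4$ and $h\ge49x$. Define the positive integers
\[ m=\Big\lfloor\tfrac17\sqrt{h/x}\Big\rfloor,\qquad g=\Big\lfloor\frac{x}{4\eps}\Big\rfloor,\qquad\nu=mg. \]
Then $h\nu\le n$ and $h\nu=\Omega(d^{3/2}\sqrt x/\eps)$. We assume $k\le\eta h\nu$ and derive a contradiction.

\emph{The input.} Draw $p$ uniformly from $[-1,1]^{h\times h}$, with rows $p_1,\dots,p_h$. For $j\in[h]$ and $i\in[m]$, independently draw $y_{ji}\in\{\pm1\}^h$ with independent coordinates and mean $p_j$. Let $A$ contain $g$ copies of each row $(e_j,y_{ji})$, padded with zero rows and, if $d$ is odd, a zero column. In $h\times h$ blocks, $(A\T A)_{11}=\nu I$ and $(A\T A)_{12}=\nu\bar y$, where row $j$ of $\bar y$ is $\frac1m\sum_iy_{ji}$. Let $\hat p$ be $M_{12}/((1+\eta)\nu)$ with its entries clipped to $[-1,1]$.

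\emph{The estimate $\hat p$ is accurate.} Suppose the algorithm succeeds, and let $D=[n]\setminus S$. Then $R=(1+\eta)A\T A+\eta I-M$ satisfies
\[ 0\preceq R\preceq2\eta A\T A+A_D\T A_D+\eta I. \]
So $\|R_{11}\|\le1.01\nu$ and $\mathrm{tr}\,R_{22}\le(2\eta h\nu+k+\eta)h\le4\eta\nu h^2$. Since $R\succeq0$,
\[ \|R_{12}\|_F^2\le\|R_{11}\|\cdot\mathrm{tr}\,R_{22}\le4.04\,\eta\,\nu^2h^2. \]
As $R_{12}=(1+\eta)\nu\bar y-M_{12}$, the average of $|\hat p_{jl}-\bar y_{jl}|$ over the $h^2$ entries is at most $0.064$. Allowing for failure, the expectation of this average is at most $0.064+2/20<1/6$.

\emph{Accuracy forces correlation.} Let $Z_{ji}=\langle\hat p_j,y_{ji}-p_j\rangle$. Fix an entry $(j,l)$ and let $\phi(t)=\E[\hat p_{jl}\mid p_{jl}=t]$, a polynomial in $t$. Differentiating the likelihood gives
\[ (1-t^2)\phi'(t)=\E\Big[\hat p_{jl}\sum_i\big((y_{ji})_l-t\big)\ \Big|\ p_{jl}=t\Big]. \]
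Average over $t\in[-1,1]$ and integrate by parts. The result is $2\E[p_{jl}\hat p_{jl}]$. This is at least $\frac23-2\E|\hat p_{jl}-\bar y_{jl}|$, because $\E[p_{jl}\bar y_{jl}]=\frac13$. Summing over the entries,
\begin{equation}\label{eq:fp}
\sum_{j,i}\E Z_{ji}\ge h^2/3.
\end{equation}

\emph{Privacy limits correlation.} Fix $j$ and $i$. Define $Z'_{ji}$ like $Z_{ji}$, but with $\hat p$ computed after replacing the $g$ copies of $y_{ji}$ in the input by copies of a fresh sample. Given $p$, this new estimate is independent of $y_{ji}$. So Hoeffding's inequality gives $\Pr[Z'_{ji}>\sqrt{2hx}]\le\delta$. The two inputs are joined by a chain of $2g$ neighbors, and $e^{2g\eps}\le\delta^{-1/2}$. By group privacy,
\[ \Pr\big[Z_{ji}>\sqrt{2hx}\big]\le\sqrt\delta+2g\sqrt\delta\le\sqrt\delta+\frac{2\delta^{1/4}}{\eps}\le\frac2h, \]
where we used $x\le4\delta^{-1/4}$ and $\delta\le(\eps/d)^4$. Since $Z_{ji}\le2h$, we get $\E Z_{ji}\le\sqrt{2hx}+4\le2\sqrt{hx}$.

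Together with~\eqref{eq:fp} this gives $2hm\sqrt{hx}\ge h^2/3$. Thus $m\ge\frac16\sqrt{h/x}$, which contradicts the choice of $m$. \qed

\end{document}
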